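\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{Misiurewicz renormalization of H\'enon maps\\ without normal forms or distortion bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Berger's theorem that the uniformly expanding renormalization windows of the quadratic family extend to closed strips of uniform height in the H\'enon family. The bounds for large periods come from one contraction in a space of finite sequences and from Hurwitz's theorem.
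\end{abstract}

\section*{Introduction}

When $b=0$, the H\'enon map
\[h_{ab}\colon (x,y)\mapsto (x^2+a+y,\,-bx)\]
reduces to the quadratic map $P_a(x)=x^2+a$. By the work of de Carvalho, Lyubich and Martens \cite{CLM} and of Hazard \cite{Ha11}, a renormalization of $P_a$ survives for small $b$, the required smallness depending on the combinatorics. Berger \cite{Be14} removed this dependence for the renormalizations whose orbits stay in a uniformly expanding region. This note gives another proof of his theorem. We begin with the definitions.

\begin{defi}
A \emph{renormalization interval} of period $p$ for $P_a$ is a segment $I_a=[-|\beta_a|,|\beta_a|]$ such that $\beta_a$ is a non-attracting fixed point of $P_a^p$, the map $P_a^p$ is a unimodal self-map of $I_a$, and the segments $P_a^k(I_a)$, $0\le k<p$, have disjoint interiors. Its \emph{window} is the maximal parameter segment $\cI$ over which it can be followed continuously.

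For $C>0$ and $\Lambda>1$, we write $\cI\in E_{C\Lambda}$ if, for all $a\in\cI$, the orbit of $I_a$ meets $[-C,C]$ only in $I_a$, and
\begin{equation}\tag{$\mathcal M^1$}
|DP_a^k(x)|>C\Lambda^k\quad\text{whenever } C\le |P_a^i(x)|\le 2\text{ for all }0\le i<k.
\end{equation}
\end{defi}

\begin{defi}
Let $J=[-R,R]$. A \emph{model} is a smooth even map $Q\colon J\to\R$ with $Q''(0)>0$, $Q'>0$ on $(0,R]$ and $Q(R)>R$. A map
\[F\colon J^2\to\R^2,\qquad F(u,v)=(v,G(u,v)),\]
is \emph{H\'enon $C^r$-$\delta$-like}, with model $Q$, if $G(u,v)-Q(v)$ has $C^r$-norm at most $\delta$. Its \emph{maximal invariant set} $K$ is the union of the bi-infinite orbits contained in $J^2$. A \emph{renormalization domain} is a closed topological disc $D\subset J^2$ such that $F(D)\subset D$ and $K\subset D$.

A \emph{chart of period $p$} for $h_{ab}$ is a smooth embedding $\Phi$ of a neighborhood of $J^2\cup F(J^2)$ such that $h_{ab}^p\circ\Phi=\Phi\circ F$ on $J^2$, for such a map $F$. If $F$ has a renormalization domain $D$, then $h_{ab}$ is \emph{renormalizable} in this chart, with domain $\Phi(D)$.
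\end{defi}

\begin{rema}
This is the notion of \cite{Be14}, written in other coordinates. With $(x,y)=(u,v-Q(u))$, the map $F$ is a perturbation of $(Q(x)+y,0)$, and a dilation makes $Q''(0)=2$. One can extend $Q$ to a unimodal map of $\R$ with $\inf_{|x|\ge R}(Q(x)-|x|)>0$, and $G-Q$ to a small function on $\R^2$. Then $K$ is the maximal invariant compact set of the extension. We take $D$ closed because, at one end of a window, the interior of $I_a$ is not invariant. For $b\neq0$ the interior of $D$ is sent into itself as well.
\end{rema}

Here is Berger's theorem, the first theorem of the introduction of \cite{Be14}. It says that the maximal connected parameter domain $\hat\cI_{b_0}$ to which the renormalization extends is a closed strip crossing $\R\times[-b_0,b_0]$.

\begin{theo}\label{main}
Let $C>0$, $\Lambda>1$, $r\ge2$ and $\delta>0$. There is $b_0>0$ such that, for every $\cI\in E_{C\Lambda}$, of period $p$, there are continuous functions $a_-<a_+$ on $[-b_0,b_0]$ with $[a_-(0),a_+(0)]=\cI$ for which the strip
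\[\hat\cI_{b_0}=\{(a,b):\ |b|\le b_0,\ a_-(b)\le a\le a_+(b)\}\]
has the following properties.
\begin{itemize}
\item On a neighborhood $U$ of $\hat\cI_{b_0}$ in $\R\times[-b_0,b_0]$, there is a continuous family of charts of period $p$ in which $h_{ab}^p$ is H\'enon $C^r$-$\delta$-like. The model is a map $x^2+t$ or a rescaling of $P_a^p$.
\item For $(a,b)\in U$, the map $h_{ab}$ is renormalizable in this chart if and only if $(a,b)\in\hat\cI_{b_0}$.
\item The domain can be chosen to depend continuously on $(a,b)\in\hat\cI_{b_0}$, and to meet $\R\times\{0\}$ exactly in $I_a\times\{0\}$ when $b=0$.
\end{itemize}
\end{theo}

\paragraph{Comparison with previous works}
The difficulty is to control an arbitrarily long passage through the expanding region. In \cite{Be14} the passage is linearized, by means of a smooth pseudo-invariant foliation and two fibered linearizations with parameters. The Palis--Takens rescaling \cite{PT93} is then applied, and bounded periods are referred to \cite{Ha11}. Later, Berger \cite{Be18} replaced the normal forms by the cross maps of the Shilnikov school \cite{Sh67,GST08} and the affine-like maps of Palis and Yoccoz \cite{PY01}. That approach rests on distortion bounds for all derivatives, shown to persist under long compositions. Both papers also treat finitely smooth H\'enon-like families. We do not reprove those results, nor the linearization theorems of \cite{Be14}.

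We also prescribe the two ends of the passage, following Shilnikov. We solve for the whole orbit at once by a contraction, as is customary near the anti-integrable limit \cite{SM98}. The return map is then governed by a single function $g$, essentially the inverse of the expansion along the passage. The simplification is that \emph{no bound on the distortion of $g$ is needed}. If $\sigma$ is the value of $g$ at the fold, the renormalization takes place in a ball of radius $O(|\sigma|)$. On this ball $g/\sigma=1+O(\|Dg\|)$, so it is enough that $Dg\to0$. This follows from Hurwitz's theorem.

Our chart is a variant of the straightening used in \cite{CLM,Ha11}, and the scaling factors are the usual ones \cite{EE85,PT93}. We also prove two points that are left implicit in \cite{Be14}. The first is that the parameter $a$ unfolds the return at a speed bounded from below; here we make quantitative an argument of Tsujii \cite{Ts00} and Levin \cite{Le02}. The second is that the strip contains its boundary and cannot be enlarged. The proof of this point covers bounded periods too. The only dynamical results that we quote are classical facts on the quadratic family, listed in \S\ref{proofmain}.

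\subsection*{Notations}
Every window has a \emph{center} $a_\star\in[-2,0]$, at which $0$ has period $p$. We put $c_k=P_{a_\star}^k(0)$, so that $c_1=a_\star$ and $c_p=0$. For a window in $E_{C\Lambda}$, with $M=1+1/(C(\Lambda-1))$, we have
\begin{equation}\label{sum}
C\le|c_j|\le2\quad\text{and}\quad \sum_{k=j}^{p-1}\frac1{|2c_j\cdots2c_k|}\le M,\qquad 0<j<p.
\end{equation}

\section{Orbit segments with prescribed ends}

The first coordinates along an orbit of $h_{ab}$ satisfy
\begin{equation}\label{rec}
x_{k+1}=x_k^2+a-bx_{k-1},\qquad 0<k<p.
\end{equation}
We prescribe $x_0=u$ and $x_p=v$, and regard \eqref{rec} as a system in $x_1,\dots,x_{p-1}$. Its Jacobian matrix $A$ is tridiagonal, with $2x_k$ on the diagonal, $-1$ above it and $-b$ below it. For $p=1$ the system is empty and $\det A=1$.

\begin{defi}
A \emph{branch} is an analytic solution $x_k=X_k(u,v;a,b)$ of \eqref{rec}, with $X_0=u$ and $X_p=v$, along which $A$ is invertible. Omitting $a$ and $b$ from the notation, we put $g=1/\det A$ and
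\[\Phi(u,v)=\big(u,\ X_1(u,v)-u^2-a\big),\qquad
\Theta(u,v,w)=v^2+a-bX_{p-1}(u,v)-X_1(v,w).\]
\end{defi}

\begin{lemm}\label{return}
For a real branch, $\Phi$ is an embedding of every square on which it is defined, and $h_{ab}^p(\Phi(u,v))=\Phi(v,w)$ if and only if $\Theta(u,v,w)=0$. For every branch,
\begin{equation}\label{dTheta}
\partial_w\Theta=-g(v,w),\qquad \partial_u\Theta=-b^p\,g(u,v).
\end{equation}
\end{lemm}

\begin{proof}
The variable $v$ occurs only in the last equation of \eqref{rec}, and $u$ only in the first, through $bu$. The two corner minors of $A$ are triangular, so Cramer's rule gives $\partial_vX_1=g$ and $\partial_uX_{p-1}=b^{p-1}g$. This proves \eqref{dTheta}. It also shows that $\Phi$ is an embedding, since $g\ne0$. Finally $h_{ab}^k(\Phi(u,v))=(X_k,-bX_{k-1})$ for $1\le k\le p$, by induction. For $k=p$ this is $\Phi(v,w)$ exactly when $\Theta=0$.
\end{proof}

To obtain a chart, it therefore suffices to solve $\Theta=0$ for $w=G(u,v)$. When $b=0$ the solution is $w=P_a^p(v)$, and $\Phi^{-1}(\R\times\{0\})$ is the graph of $P_a^p$.

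\begin{prop}\label{branch}
There is $\epsilon=\epsilon(C,\Lambda)>0$ such that every window in $E_{C\Lambda}$ has a holomorphic branch on the polydisc
\[\Omega=\{(u,v,a,b)\in\C^4:\ |u|,\,|v|,\,|a-a_\star|,\,|b|<\epsilon\}.\]
It is real at real points, bounded by $3$, and equal to $(c_k)_k$ at the center of $\Omega$. As $p\to\infty$, the functions $g$ and $Dg$ tend to $0$ on the concentric polydisc $\frac12\Omega$, uniformly over $E_{C\Lambda}$.
\end{prop}

\begin{proof}
Put $x_k=c_k+\xi_k$ for $0<k<p$, and give $\C^{p-1}$ the sup norm. The system \eqref{rec} reads $L\xi=N(\xi)$, where $L$ is the matrix $A$ at $x_k=c_k$, $b=0$, and
\[N(\xi)_k=-\xi_k^2-(a-a_\star)+bx_{k-1}+v\,\mathbf 1_{k=p-1}.\]
Since $(L^{-1}\xi)_j=\sum_{k\ge j}\xi_k/(2c_j\cdots2c_k)$, we have $\|L^{-1}\|\le M$ by \eqref{sum}. Take $\rho=1/(8M)$ and $\epsilon=\rho^2$. On the ball $\|\xi\|\le\rho$,
\[\|L^{-1}N\|\le6M\rho^2<\rho,\qquad \|L^{-1}DN\|\le3M\rho<\tfrac12 .\]
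So $L^{-1}N$ has a unique fixed point in this ball, and $A=L-DN$ is invertible there. The fixed point is a uniform limit of polynomials in $(u,v,a,b)$ with real coefficients. This gives the branch.

Translate $a_\star$ to $0$, so that all the functions $g=\partial_vX_1$ have the same domain. By Cauchy's estimates they form a normal family. They have no zeros, and their values $1/(2c_1\cdots2c_{p-1})$ at the center tend to $0$ as $p\to\infty$, by $(\mathcal M^1)$. By Hurwitz's theorem, every limit as $p\to\infty$ vanishes identically. Hence $g$ and $Dg$ tend to $0$ locally uniformly.
\end{proof}

The formula for $L^{-1}$ shows that, at $(0,0,0;a_\star,0)$, the derivative $\partial_a\Theta=1-\partial_aX_1$ equals
\[\tau_\star=1+\sum_{k=1}^{p-1}\frac1{2c_1\cdots2c_k}.\]
The following one-dimensional estimate is proved in \S\ref{comput}.

\begin{prop}\label{transv}
There is $\tau_0=\tau_0(C,\Lambda)>0$ such that $|\tau_\star|\ge\tau_0$ for every window in $E_{C\Lambda}$.
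\end{prop}

\section{Renormalization of H\'enon maps}

\subsection{Misiurewicz renormalization for large periods}

\begin{theo}\label{large}
There is $b_1=b_1(C,\Lambda)>0$ with the following property. Given $R\ge3$, $r\ge2$ and $\delta>0$, there is $p_0$ such that, for every window in $E_{C\Lambda}$ of period $p\ge p_0$ and every $|b|\le b_1$, there are an affine reparametrization $t\mapsto a$ and charts, for $|t|\le R$, in which $h_{ab}^p$ is the map $(u,v)\mapsto(v,G_t(u,v))$ with
\[\|G_t(u,v)-v^2-t\|_{C^r}\le\delta,\qquad \partial_uG_t=-b^p(1+B),\qquad\|B\|_{C^r}\le\delta.\]
The norms are taken in $(t,u,v)\in[-R,R]^3$. All these objects depend analytically on $b$.
\end{theo}

\begin{proof}
We use the branch of Proposition \ref{branch}. By Cauchy's estimates, each derivative of $\Theta$ is bounded in terms of $C,\Lambda$ on a fixed neighborhood of $(0,0,0;a_\star,0)$.

We first locate the fold, by solving
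\[\Theta(c,c,c;a,b)=0,\qquad \partial_v\Theta(c,c,c;a,b)=0\]
for $(c,a)$. When $b=0$, the function $X_1$ does not depend on its first variable, so $\partial_v\Theta=2v$. Thus $(0,a_\star)$ is a solution for $b=0$, with Jacobian determinant $-2\tau_\star$. By Proposition \ref{transv} and the implicit function theorem, there is a real analytic solution $(c,a_b)=(0,a_\star)+O(b)$ for $|b|\le b_1$, with constants depending only on $C,\Lambda$. At this solution put
\[\sigma=g(c,c),\qquad q=\tfrac12\partial_v^2\Theta=1+O(b),\qquad \tau=\partial_a\Theta=\tau_\star+O(b).\]
We choose $b_1\le\frac12$ so small that $q\ge\frac12$, $|\tau|\ge\tau_0/2$ and $(c,c,a_b,b)\in\frac14\Omega$.

Now let $p\to\infty$. All estimates below are uniform in the window and in $b$. By Proposition \ref{branch} we have $0\ne\sigma\to0$ and $Dg\to0$. The mean value inequality gives
\begin{equation}\label{key}
g=\sigma\,(1+o(1))\quad\text{within distance } O(|\sigma|)\text{ of }(c,c,a_b,b).
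\end{equation}
Consider the rescaled function
\[\tilde\Theta(u,v,w;t)=\frac q{\sigma^2}\,\Theta\Big(c+\frac\sigma qu,\ c+\frac\sigma qv,\ c+\frac\sigma qw;\ a_b+\frac{\sigma^2}{q\tau}t,\ b\Big).\]
On every bounded subset of $\C^4$, Taylor's formula together with \eqref{dTheta} and \eqref{key} gives
\[\tilde\Theta(0,v,0;t)=v^2+t+O(\sigma),\qquad\partial_w\tilde\Theta=-1+o(1),\qquad\partial_u\tilde\Theta=-b^p(1+o(1)).\]
Hence $\tilde\Theta=v^2+t-w+o(1)$. By Rouch\'e's theorem, for $|t|,|u|,|v|\le2R$ it has a unique zero $w=G_t(u,v)$ in the disc $|w|<5R^2$. This zero is holomorphic, real at real points, and satisfies
\[G_t=v^2+t+o(1),\qquad \partial_uG_t=-\partial_u\tilde\Theta/\partial_w\tilde\Theta=-b^p(1+o(1)).\]
Cauchy's estimates turn these into $C^r$-bounds on $[-R,R]^3$. By Lemma \ref{return}, the required chart is $(u,v)\mapsto\Phi(c+\sigma u/q,\,c+\sigma v/q)$.
\end{proof}

\begin{rema}
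In the coordinates $(x,y)=(u,v-G_t(0,u))$, the return map is $(x^2+t+y+o(1),\,-b^p(x+o(1)))$. This is the refined H\'enon-like form of \cite{Be14}, in which the error in the second coordinate carries the determinant as a factor.
\end{rema}

\subsection{Perturbations of full families}

\begin{defi}
A smooth family of models $(Q_t)_{t\in T}$, over a segment $T$, is \emph{full} if there are $t_-<t_+$ in the interior of $T$ such that:
\begin{itemize}
\item[$(\mathcal F_1)$] For $t<t_+$, the map $Q_t$ has exactly two fixed points $\alpha_t<\beta_t$, with multipliers different from $1$, and $\beta_t>0$. For $t>t_+$ it has none. For $t=t_+$ it has one, $\beta_{t_+}>0$, at which $Q'=1$, $Q''>0$ and $\partial_tQ>0$.
\item[$(\mathcal F_2)$] For $t\le t_+$, the function $Q_t(0)+\beta_t$ has the sign of $t-t_-$. Its derivative at $t_-$ is positive.
\end{itemize}
\end{defi}

For example, $x^2+t$ is full on $J=[-3,3]$, $T=[-3,3]$, with $t_-=-2$ and $t_+=1/4$. The next proposition involves no period. It is proved in \S\ref{domains}.

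\begin{prop}\label{strip}
Let $(Q_t)$ be a full family. After shrinking $T$ around $[t_-,t_+]$, the following holds for $\delta$ small enough. Let $G$ be a smooth function on $T\times J^2$ such that $\|G_t(u,v)-Q_t(v)\|_{C^2}\le\delta$ and $\partial_uG$ does not change sign.

Then the parameters for which $F_t(u,v)=(v,G_t(u,v))$ has a renormalization domain form a segment $[t_-(G),t_+(G)]$. Its ends depend continuously on $G$ and tend to $t_\pm$ as $\delta\to0$. The domain can be chosen to depend continuously on $(t,G)$.

If $G_t$ is an even function of $v$ alone, this segment consists of the $t$ for which $G_t$ has a largest fixed point $\beta$ and sends $[-\beta,\beta]$ into itself. The domain then meets the graph of $G_t$ exactly over $[-\beta,\beta]$.
\end{prop}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

We use the following classical facts, due to Douady and Hubbard \cite{DH84,DH85}. See also \cite{Mi00} and, for the two transversality statements, \cite{LSS,Le02}.
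\begin{itemize}
\item[$(\mathcal W_1)$] There are finitely many windows of each period $p$. At one end of a window, $DP_a^p(\beta_a)=1$. Either $p$ is even and $P_a^{p/2}(\beta_a)=\beta_a$ throughout the window, or the segments $P_a^k(I_a)$, $0\le k<p$, are pairwise disjoint throughout. In the second case the window is called \emph{primitive}.
\item[$(\mathcal W_2)$] In a primitive window, $P_a^p$ has exactly two fixed points in $I_a$, with multipliers different from $1$, except at the end just mentioned. There they merge into one, at which $\partial_x^2P_a^p\ne0$ and $\partial_aP_a^p\ne0$. The function $P_a^p(0)+\beta_a$ vanishes exactly at the other end, with non-zero derivative.
\end{itemize}

Every window in $E_{C\Lambda}$ is primitive. Otherwise the points $P_a^k(\beta_a)$, $0<k<p$, which lie outside $(-C,C)$, would make up the whole cycle of $\beta_a$. By $(\mathcal M^1)$ this cycle would be repelling throughout the window, contrary to $(\mathcal W_1)$.

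\paragraph{Large periods}
We may assume that $\delta<1$ is small enough for Proposition \ref{strip} to apply to the family $x^2+t$, with $t_-(G)<0<t_+(G)$. Take $p_0$ from Theorem \ref{large}, with $R=3$. For $p\ge p_0$ and $|b|\le b_1$, that theorem gives a function $G^b$ satisfying the hypotheses of Proposition \ref{strip}. In the coordinates $(t,b)$ we take
\[U=\{t\in T\},\qquad \hat\cI=\{t_-(G^b)\le t\le t_+(G^b)\}.\]

It remains to identify the slice $b=0$. There $G_t^0$ is $P_a^p$ in a linear coordinate, and $t=0$ corresponds to $a_\star$. The point $\beta_{a_\star}$ lies in the rescaled segment $J$, since otherwise $I_{a_\star}$ would contain three fixed points of $P_{a_\star}^p$. So $I_{a_\star}$ is the segment $[-\beta,\beta]$ of Proposition \ref{strip}. By the last part of that proposition, the slice is the maximal segment over which $I_{a_\star}$ can be followed, namely $\cI$, and the domain meets $\R\times\{0\}$ in $I_a\times\{0\}$.

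\paragraph{Bounded periods}
Only finitely many windows remain, so we may fix one and let $b_0\le b_1$ depend on it. Let $a\in\cI$. The map $P_a^{p-1}$ has no critical point in $P_a(I_a)$, and its critical values $P_a^k(0)$, $0<k<p$, lie outside $I_a$. So its inverse branch sending $P_a^p(I_a)$ to $P_a(I_a)$ extends to a neighborhood of $I_a$. This solves \eqref{rec} for $b=0$, with $\det A\ne0$. By compactness and the implicit function theorem, the solution extends to a branch on a neighborhood of
\[\{(u,v,a,0):\ a\in\cI,\ u,v\in I_a\}.\]
By \eqref{dTheta}, on a smaller connected neighborhood we can solve $\Theta=0$ for $w=G(u,v;a,b)$. This function is analytic and equals $P_a^p(v)$ for $b=0$. Moreover $\partial_uG=-b^pg(u,v)/g(v,w)$ has the sign of $-b^p$.

Divide $u,v,w$ by a smooth function of $a$ which, on $\cI$, has the sign of $\beta_a$ and a slightly larger modulus. By $(\mathcal W_2)$, this turns $(P_a^p)_a$ into a full family on $[-1,1]$, with $t=\pm a$ and with $[t_-,t_+]$ corresponding to $\cI$. For $b_0$ small and $|b|\le b_0$, the rescaled $G$ is as $C^r$-close to this family as we wish. Lemma \ref{return} and Proposition \ref{strip} conclude the proof. \qed

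\section{Renormalization domains (Proof of Proposition \ref{strip})}\label{domains}

The domain will lie between a stable curve $v=s^+(u)$ and a curve $v=\gamma(u)$ close to the graph of $Q_t$. It exists as long as $\gamma$ stays above the other preimage $s^-$ of $s^+$.

At $t=t_-$ we have $Q_t(0)=-\beta_t$ and $Q_t(Q_t(0))=\beta_t$. So we can fix $\eta>0$ and a segment $T_-\subset(-\infty,t_+)$ around $t_-$ such that $\ell=\ell_t:=Q_t(0)+\eta$ satisfies $\ell_t<Q_t(R)$ on $T$, and
\begin{equation}\label{Tminus}
\alpha_t<0,\qquad \ell_t<0<Q_t(\ell_t),\qquad \tfrac d{dt}\big(Q_t(0)+\beta_t\big)>0\qquad\text{on }T_-.
\end{equation}
We shrink $T$ so that $\min T=\min T_-$, and put $E_t(u,v)=G_t(u,v)-Q_t(v)$. Constants depend only on the family $(Q_t)$ and on these choices. We often omit $t$.

\paragraph{Fixed points}
The fixed points of $F$ are the points $(x,x)$ with $G(x,x)-x=0$. By $(\mathcal F_1)$, this function is strictly convex in $x$ and strictly increasing in $t$ near $(t_+,\beta_{t_+})$, and its other zeros are simple. So there is $t_+(G)$, close to $t_+$ and continuous in $G$, such that there are two zeros $\alpha<\beta$ for $t<t_+(G)$, one zero $\beta$ for $t=t_+(G)$, and none for $t>t_+(G)$. In the last case Brouwer's theorem excludes a renormalization domain.

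From now on $t\le t_+(G)$. Then $\beta$ is continuous in $(t,G)$ and bounded below by a positive constant. Also $\partial_vG\ge2\kappa$ for $v\ge\beta/2$, for some constant $\kappa>0$.

\paragraph{The upper boundary}
Put $s_0=R$, and let $s_{n+1}(u)$ be the zero in $(\beta/2,R)$ of
\[v\mapsto G(u,v)-s_n(v).\]
Inductively, $s_n\le R$ is $(\delta/\kappa)$-Lipschitz on $J$ and $s_n(\beta)\ge\beta$. Indeed, the displayed function then has slope at least $\kappa$ on $[\beta/2,R]$, is negative at $\beta/2$, is positive at $R$, and is non-positive at $u=v=\beta$. Induction also shows that $s_{n+1}\le s_n$, and that $v\le s_n(u)$ whenever the forward orbit of $(u,v)$ stays in $J^2$.

The limit $s^+$ is a contraction of $J$ satisfying
\begin{equation}\label{stable}
G(u,s^+(u))=s^+(s^+(u)).
\end{equation}
Its fixed point is at least $\beta$ and solves $G(x,x)=x$, so it is $\beta$. Thus $s^+=\beta+O(\delta)$. The function $v\mapsto G(u,v)-s^+(v)$ is now Lipschitz close to $Q(v)-Q(\beta)$. It has exactly one other zero $s^-(u)=-\beta+O(\delta)$, and
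\begin{equation}\label{upper}
G(u,v)\le s^+(v)\iff s^-(u)\le v\le s^+(u).
\end{equation}
These inequalities hold at every point whose forward orbit stays in $J^2$.

If $s$ is any $(\delta/\kappa)$-Lipschitz solution of \eqref{stable} fixing $\beta$, then $\kappa|s-s^+|(u)\le|s-s^+|(s^+(u))$. Iterating, we get $|s-s^+|=O((\delta/\kappa^2)^n)$, so $s=s^+$. This uniqueness and Ascoli's theorem show that $s^+$, and hence $s^-$, is continuous in $(t,G)$.

\paragraph{The lower boundary}
We look for $\gamma=Q+e$ such that
\begin{equation}\label{gamma}
\gamma(v)=\min_{u\in W(v)}G(u,v),\qquad\text{where } W(v)=\{u\in J:\ \gamma(u)\le\max(v,\ell)\}.
\end{equation}
Let $e$ range over the functions on $T\times J$ whose sup norm and Lipschitz constant are at most a small fixed constant. On each of the two intervals where $Q\ge Q(0)+\eta/2$, the function $\gamma$ is monotone, with slope bounded away from $0$. So $W(v)$ is a segment $[w^-(v),w^+(v)]$, with one end inside each of these intervals. The ends are uniformly Lipschitz in $(t,v)$, and in $e$ for the sup norm.

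Consequently $\min_{W(v)}E(\cdot,v)$ is $O(\delta)$, and is $O(\delta)$-Lipschitz in $(t,v)$ and in $e$. The contraction principle gives a solution of \eqref{gamma}, continuous in $G$, for which $e$ has sup norm and Lipschitz constant $O(\delta)$.

If $d\ge0$ and $v\ge\gamma(u)-d$, then $u$ is within $O(d)$ of $W(v)$. As $|\partial_uG|\le\delta$, we obtain
\begin{equation}\label{lower}
v\ge\gamma(u)-d\quad\Longrightarrow\quad G(u,v)\ge\gamma(v)-d/2.
\end{equation}
Every point of $K$ has preimages of all orders in $J^2$, so $v\ge\gamma(u)$ on $K$.

\paragraph{The parameter $t_-(G)$}
Put
\[m(t)=\min_J(\gamma-s^-)=Q_t(0)+\beta+O(\delta).\]
This is continuous in $(t,G)$. By $(\mathcal F_2)$ it has the sign of $t-t_-$, except in a neighborhood of $t_-$ that shrinks with $\delta$. Let us show that it is strictly increasing on $T_-$.

On $T_-$ we have $Q_t'(\beta_t)\ge\lambda>1$ and $s_t^\pm=\pm\beta_t+\zeta_t^\pm$, with $\zeta^\pm_t=O(\delta)$. The equations defining $s^\pm$ read
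\[\big[Q_t(\pm\beta_t+\zeta_t^\pm(u))-\beta_t\big]+E_t(u,s_t^\pm(u))=\zeta_t^+(s_t^\pm(u)).\]
As a function of $(t,\zeta)$, the bracket vanishes for $\zeta=0$, so its $t$-derivative is $O(\delta)$. Subtracting the equations for $t$ and $t'$ gives
\[(\lambda-O(\delta))\,\|\zeta_t^\pm-\zeta_{t'}^\pm\|_{C^0}\le\|\zeta_t^+-\zeta_{t'}^+\|_{C^0}+O(\delta)|t-t'|.\]
Hence $\zeta^+$, and then $\zeta^-$, is $O(\delta)$-Lipschitz in $t$. The function $\gamma-s^-=Q_t+\beta_t+e-\zeta^-$ attains its minimum only near $u=0$, where it is strictly increasing in $t$ by \eqref{Tminus}. So $m$ is strictly increasing on $T_-$. It therefore has a unique zero $t_-(G)$, close to $t_-$ and continuous in $G$, and it has the sign of $t-t_-(G)$.

\paragraph{A domain exists when $m\ge0$}
The set
\[D=\{(u,v)\in J^2:\ \gamma(u)-m/2\le v\le s^+(u)\}\]
is a closed disc, because $s^+-\gamma$ is positive near $0$ and strictly monotone on each side of that neighborhood. It depends continuously on $(t,G)$ and contains $K$. On $D$ we have $v\ge s^-(u)$, so $F(D)\subset D$ by \eqref{upper} and \eqref{lower}.

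If $G$ is an even function of $v$ alone, then $\gamma=G$, $s^\pm=\pm\beta$ and $m=\min G+\beta$. This gives the last part of the proposition, once the next step is proved.

\paragraph{No domain exists when $m<0$}
Here $t\in T_-$, and $\gamma(u_*)<s^-(u_*)$ at a point $u_*$ which tends to $0$ with $\delta$. Choose a sign $\omega$ such that $\omega\,\partial_uG\le0$. The minimum in \eqref{gamma} is then attained at $w^\omega(v)$.

Suppose that $D$ is a renormalization domain, and write $F^j(z)=(x_{j-1},x_j)$ for $z\in D$. For any $n$, the continuous function
\[z\mapsto\min_{0\le j\le n}\omega\,(x_j-u_*)\]
has opposite signs at the points $(\alpha,\alpha)$ and $(\beta,\beta)$ of $D$. Since $D$ is connected, it vanishes at some $z$. For this point, $\omega(x_j-u_*)\ge0$ for $0\le j\le n$, and $x_k=u_*$ for some $k\le n$.

By \eqref{Tminus}, $x_j\le\ell$ implies $x_j<u_*<x_{j+1}$. So $x_j>\ell$ for $0\le j<n$. On the other hand $x_{k+1}\le Q(u_*)+\delta\le\ell$, and therefore $k\ge n-1$.

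Put $e_j=x_{j+1}-\gamma(x_j)$, which is $O(\delta)$ for $j\ge0$. Let $1\le j\le k$. Since $x_j>\ell$, we have $\gamma(w^\omega(x_j))=x_j$, while $\gamma(x_{j-1})=x_j-e_{j-1}$. Both $w^\omega(x_j)$ and $x_{j-1}$ lie in the interval of sign $\omega$ where $Q\ge Q(0)+\eta/2$, so their distance is $O(|e_{j-1}|)$. Thus
\[|e_j|=\big|G(x_{j-1},x_j)-G(w^\omega(x_j),x_j)\big|\le\tfrac12|e_{j-1}|.\]
For $n$ large it follows that $x_{k+1}=\gamma(u_*)+e_k<s^-(x_k)$. This contradicts \eqref{upper}, since the forward orbit of $z$ stays in $J^2$. \qed

\section{Computational proof (Proposition \ref{transv})}\label{comput}

As in \cite{Ts00,Le02}, we use Thurston's push-forward of quadratic differentials. The case $p=1$ is trivial, so let $p\ge2$. Write $a=a_\star$, $P=P_a$, $d_1=1$ and $d_k=2c_1\cdots2c_{k-1}$, so that $\tau_\star=\sum_{k=1}^p1/d_k$. Put
\[\varphi(z)=\sum_{k=1}^p\frac1{d_k(z-c_k)},\qquad P_*\varphi(z)=\sum_{P(w)=z}\frac{\varphi(w)}{P'(w)^2}.\]
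The operator $P_*$ sends $1/z$ to $0$. For $c\ne0$ it sends $1/(z-c)$ to
\[\frac1{2c}\Big(\frac1{z-P(c)}-\frac1{z-a}\Big).\]
Summing over $k$, we find $\varphi-P_*\varphi=\tau_\star/(z-a)$. The preimage of $\{|z|<4\}$ by $P$ lies in $\{|z|<3\}$, so a change of variables in the area integral gives $\int_{|z|<4}|P_*\varphi|\le\int_{|z|<3}|\varphi|$. Therefore
\begin{equation}\label{annulus}
\int_{3<|z|<4}|\varphi|\ \le\ |\tau_\star|\int_{|z|<4}\frac1{|z-a|}\ \le\ 12\pi|\tau_\star|.
\end{equation}

To bound the left side from below, we single out the pole $c_1=a$. The other poles $c_k=a+c_{k-1}^2$ lie in $[a+C^2,2]$. Fix $n=n(C,\Lambda)$ with $M(1-C^2/4)^n\le\frac12$, and let
\[\Pi(z)=\Big(\frac{2-z}{2-a}\Big)^n.\]
Then $\Pi(c_1)=1$, $|\Pi(c_k)|\le(1-C^2/4)^n$ for $2\le k\le p$, and $|\Pi|\le3^n$ on $\{|z|\le4\}$. For $3<\rho<4$, the residue theorem and \eqref{sum} give
\[3^n\oint_{|z|=\rho}|\varphi|\,|dz|\ \ge\ 2\pi\,\Big|\sum_{k=1}^p\frac{\Pi(c_k)}{d_k}\Big|\ \ge\ \pi.\]
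Integrating in $\rho$ and using \eqref{annulus}, we obtain $|\tau_\star|\ge3^{-n}/12$. \qed

\end{document}
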